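\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Second- and Third-Order Asymptotics of the Poisson Channel by Counting Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the normal approximation of Sakai, Tan, and Kova\v{c}evi\'{c} for the continuous-time Poisson channel, and determines its third-order term. The channel is never discretized. The converse lifts each waveform to a planar on--off input and conditions on the number of photons. The achievability part uses an explicit code of Wyner's type. Both parts reduce to one Berry--Esseen estimate for a pair of Poisson counts. The third-order term equals $\frac12\log T+\mathrm{O}(1)$, except when there is no dark current and the average-to-peak power ratio is below $1/\ee$. In that case it is bounded, which corrects the previously stated lower bound.
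\end{abstract}

\section{Introduction}

This paper concerns the largest number of messages that can be sent over the Poisson channel in time $T$ with a fixed probability of error. The channel models an optical link in which the transmitter controls an intensity and the receiver records photon arrivals. Its capacity was found by Kabanov \cite{kabanov} under a peak constraint and by Davis \cite{davis} under peak and average constraints. Wyner \cite{wyner} obtained the reliability function and an explicit family of codes attaining it.

For discrete memoryless channels (DMCs), the second-order term in the fixed-error expansion is well understood \cite{strassen,hayashi,ppv}, and the third-order term is known in many cases \cite{thesis,tt,aw}. Sakai, Tan, and Kova\v{c}evi\'{c} \cite{stk} found the second-order term of the Poisson channel and placed the third-order term between $\frac12\log T$ and $\log T$, up to constants. Theirs is the only earlier proof known to us. It passes to Wyner's binary discretization, so all estimates have to be followed along a sequence of DMCs. Its converse uses Wyner's approximation theorem and a mixture over a net of input distributions. Its achievability part uses a perturbed random code and two concentration inequalities. More recently, Li \cite{li} described the information spectrum of a related multiband channel by two Poisson counts and derived an achievability bound with an $\mathrm{O}(\log T)$ remainder.

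We work with photon counts throughout. Beyond elementary properties of Poisson processes, the only result we import is the Berry--Esseen theorem for i.i.d.\ summands. The argument also closes the gap left in \cite{stk}. In doing so it shows that the lower bound $\frac12\log T-\mathrm{O}(1)$ stated there is false in one range of parameters. We prove that bound everywhere else, and the other assertions of \cite[Theorem~2]{stk} for all parameters; see Remark~\ref{rem:compare}.

Section~\ref{sec:model} defines the model and states the result, Theorem~\ref{th:main}. Section~\ref{sec:proof} proves it: after the notation in Section~\ref{sec:notation} and the lifting in Section~\ref{sec:lift}, the converse is in Section~\ref{sec:converse} and the achievability part is in Section~\ref{sec:direct}. Section~\ref{sec:conclusion} explains where the simplifications come from and credits the ideas we borrow.

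\section{The Poisson Channel and Its Fixed-Error Asymptotics}
\label{sec:model}

Fix a dark current $\lambda_0\ge0$, a peak power $A>0$, and a ratio $0<\sigma\le1$. An \emph{admissible waveform} is a measurable function $\lambda:[0,T]\to[0,A]$ with
\begin{equation}
\frac1T\int_0^T\lambda(t)\,\dd t\le\sigma A .
\end{equation}
When $\lambda$ is sent, the receiver observes a Poisson process on $[0,T]$ with intensity $\lambda(t)+\lambda_0$.

\begin{definition}
A \emph{code of size $M$} consists of $M$ admissible waveforms and a measurable decoder that maps the observation to $\{1,\dots,M\}$. For $0<\varepsilon<1$, let $M^*=M^*(\lambda_0,T,A,\sigma,\varepsilon)$ be the largest size of a code whose error probability, averaged over equiprobable messages, is at most $\varepsilon$.
\end{definition}

Logarithms are natural, and we use the conventions $0^0=1$ and $0\log0=0\log^20=0$. Put
\begin{equation}
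s\coloneqq\frac{\lambda_0}{A},\qquad
p_0\coloneqq\frac{(1+s)^{1+s}}{s^s\,\ee}-s,\qquad
p\coloneqq\min\{\sigma,p_0\},
\end{equation}
and, for $0\le u\le1$,
\begin{align}
g(u)&\coloneqq u(1+s)\log\frac{1+s}{u+s}+(1-u)\,s\log\frac{s}{u+s},\\
v(u)&\coloneqq u(1+s)\log^2\frac{1+s}{u+s}+(1-u)\,s\log^2\frac{s}{u+s}.
\end{align}
A term whose prefactor is zero is read as zero. The first-order result is recalled only for context.

\begin{theorem}[\cite{kabanov,davis,wyner}]
The capacity of the Poisson channel is $C^*\coloneqq A\,g(p)$.
\end{theorem}

Let $V^*\coloneqq A\,v(p)$, and let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}
\label{th:main}
For all $\lambda_0\ge0$, $A>0$, $0<\sigma\le1$, and $0<\varepsilon<1$,
\begin{equation}
\log M^*=T\,C^*+\sqrt{T\,V^*}\,\Phi^{-1}(\varepsilon)+\rho_T,
\qquad \rho_T=\alpha\log T+\mathrm{O}(1)
\label{eq:main}
\end{equation}
as $T\to\infty$, where
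\begin{equation}
\alpha\coloneqq
\begin{cases}
0&\text{if $\lambda_0=0$ and $\sigma<1/\ee$},\\
1/2&\text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:compare}
Theorem~2 of \cite{stk} asserts $\frac12\log T-c_1\le\rho_T\le\log T+c_2$ for all large $T$. Theorem~\ref{th:main} gives $\rho_T=\mathrm{O}(\log T)$ and this upper bound for all parameters, and it gives this lower bound whenever $\alpha=1/2$. When $\lambda_0=0$ and $\sigma<1/\ee$, it shows that the lower bound is false. The proof of \cite[Lemma~7]{stk} does not cover $\lambda_0=0$, because it divides by a Bernoulli variance that vanishes there.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

\subsection{Notation and a Normal Approximation}
\label{sec:notation}

Rescaling time replaces $(\lambda_0,T,A)$ by $(s,AT,1)$ and changes $\log T$ by a constant. We therefore assume that $A=1$. The letters $c$ and $K$ denote positive constants that depend only on $(s,\sigma,\varepsilon)$ and may change between occurrences. Throughout, $T$ exceeds a threshold depending only on the same parameters.

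Differentiation gives
\begin{equation}
g'(u)=\log\frac{p_0+s}{u+s},\qquad g''(u)=-\frac1{u+s}.
\label{eq:derivatives}
\end{equation}
Since $g$ is strictly concave and $g(0)=g(1)=0$, we have $0<p<1$ and $g(p)>0$. Either $g'(p)=0$, or $g'(p)>0$ and $p=\sigma$. Hence, by Taylor's theorem,
\begin{equation}
\delta(u)\coloneqq T\big(g(p)-g(u)\big)\ge T\,g'(p)\,|u-p|+\frac{T(u-p)^2}{2(1+s)}
\qquad(0\le u\le\sigma).
\label{eq:delta}
\end{equation}
Moreover, $\delta$ decreases on $[0,p]$ and increases on $[p,\sigma]$.

Given $0\le u\le1$, let $L$ and $N-L$ be independent Poisson random variables with means $Tu(1+s)$ and $T(1-u)s$. Then $N$ is Poisson with mean $T(u+s)$; write $f_u(n)\coloneqq\PP\{N=n\}$. Define
\begin{equation}
\iota_u(n,k)\coloneqq\log\frac{(1+s)^k\,s^{n-k}}{(u+s)^n},\qquad X_u\coloneqq\iota_u(N,L).
\end{equation}
(If $u=s=0$, only $n=0$ is considered, and $X_u=0$.) The variable $X_u$ is a linear combination of $L$ and $N-L$, with mean $Tg(u)$ and variance $Tv(u)$. Put
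\begin{equation}
z\coloneqq\Phi^{-1}(\varepsilon),\qquad R\coloneqq Tg(p)+z\sqrt{Tv(p)} .
\end{equation}
Our goal is to show that $\log M^*=R+\alpha\log T+\mathrm{O}(1)$.

We use the Berry--Esseen theorem in the following form \cite[Section~XVI.5]{feller}. Consider a sum of $n$ i.i.d.\ variables with variance $\tau^2>0$ and third absolute central moment $\xi$. Its distribution function is everywhere within $3\xi/(\tau^3\sqrt n)$ of the Gaussian one with the same mean and variance. In particular, its atoms have mass at most twice this bound. So the atoms of $\mathrm{Bin}(n,q)$, for fixed $0<q<1$, are $\mathrm{O}(n^{-1/2})$. Likewise, the atoms of a Poisson law of mean $\mu\ge1$, which is a sum of $\lceil\mu\rceil$ i.i.d.\ Poisson variables, are $\mathrm{O}(\mu^{-1/2})$.

\begin{lemma}
\label{lem:normal}
There is a constant $B=B(s,\sigma,\varepsilon)>0$ such that, for all large $T$ and all $0\le u\le\sigma$,
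\begin{align}
\PP\{X_u\le R+B-\delta(u)/2\}&\ge\varepsilon+T^{-1/2},
\label{eq:normal-a}\\
\EE\big[\min\{1,\ee^{R-B-X_u}\}\big]&\le\varepsilon-T^{-1/2}\qquad\text{if }\delta(u)\le2.
\label{eq:normal-b}
\end{align}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:normal}.
\end{IEEEproof}

\subsection{Lifting the Poisson Channel to the Plane}
\label{sec:lift}

Let $U$ be the uniform distribution on $\Omega\coloneqq[0,T]\times[0,1]$. To an admissible waveform $\lambda$ we attach the region under its graph and its \emph{duty cycle}:
\begin{equation}
E\coloneqq\{(t,y)\in\Omega: y<\lambda(t)\},\qquad u\coloneqq U(E)\le\sigma .
\end{equation}
Consider a Poisson point process on $\Omega$ with intensity $s+\ind_E$. The time coordinates of its points form a Poisson process with intensity $s+\lambda(t)$, which is the channel output. We may thus regard any decoder as a function of the planar process.

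Let $N$ be the number of points and $L$ the number of points in $E$. These have the joint law of Section~\ref{sec:notation}. List the points in random order as $\omega=(\omega_1,\dots,\omega_N)$. Given $N=n$, they are i.i.d.\ with density $(s+\ind_E)/(u+s)$ with respect to $U$. Therefore
\begin{equation}
\PP\{N=n,\ \omega\in D\}=f_u(n)\int_D\ee^{\iota_u(n,L)}\,\dd U^n
\qquad\text{for measurable }D\subset\Omega^n .
\label{eq:density}
\end{equation}

\subsection{Proof of the Converse Part of Theorem~\ref{th:main}}
\label{sec:converse}

Put $\gamma(u)\coloneqq R+B-\delta(u)/2$. Let $\ell_u(n)$ be the largest of the numbers $\ee^{\iota_u(n,k)}$, $0\le k\le n$, that do not exceed $\ee^{\gamma(u)}$. Set $\ell_u(n)\coloneqq0$ if there is no such number or if $f_u(n)=0$. Define
\begin{equation}
S\coloneqq\sum_{n=0}^\infty\ \sup_{0\le u\le\sigma}f_u(n)\,\ell_u(n).
\end{equation}

Take a code with duty cycles $u_1,\dots,u_M$ and average error probability at most $\varepsilon$. Let $D_{m,n}\subset\Omega^n$ be the set of $n$-tuples decoded as $m$. Then
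\begin{align}
M(1-\varepsilon)
&\overset{\text{(a)}}{\le}\sum_{m=1}^M\PP\{X_{u_m}>\gamma(u_m)\}
+\sum_{n=0}^\infty\sum_{m=1}^M f_{u_m}(n)\,\ell_{u_m}(n)\,U^n(D_{m,n})\notag\\
&\overset{\text{(b)}}{\le}M\big(1-\varepsilon-T^{-1/2}\big)+S,
\end{align}
where
\begin{itemize}
\item (a) splits the event of decoding $m$ correctly according to whether $\iota_{u_m}(N,L)$ exceeds $\gamma(u_m)$, and applies \eqref{eq:density} to the part where it does not;
\item (b) uses \eqref{eq:normal-a} and the disjointness of $D_{1,n},\dots,D_{M,n}$.
\end{itemize}
Thus $M\le\sqrt T\,S$, and the next lemma gives $\log M^*\le R+\alpha\log T+\mathrm{O}(1)$.

\begin{lemma}
\label{lem:sum}
For all parameters, $S\le K\ee^R$. If $s=0$ and $\sigma<1/\ee$, then $S\le K\ee^R/\sqrt T$.
\end{lemma}

\begin{IEEEproof}
Let $w(u)\coloneqq\ee^{-\delta(u)/2}$, so that $\ell_u(n)\le\ee^{R+B}w(u)$. For $t$ between $p$ and $u$ we have $w(u)\le w(t)\le1$. Writing $f_u(n)=f_p(n)+\int_p^u\partial_tf_t(n)\,\dd t$, we get
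\begin{equation}
\sup_{0\le u\le\sigma}w(u)f_u(n)\le f_p(n)+\int_0^\sigma w(t)\,|\partial_tf_t(n)|\,\dd t .
\label{eq:envelope}
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{n=0}^\infty|\partial_tf_t(n)|=\sum_{n=0}^\infty f_t(n)\,\frac{|n-T(t+s)|}{t+s}\le\sqrt{\frac T{t+s}}\le\sqrt{\frac Tt}.
\end{equation}
Now sum \eqref{eq:envelope} over $n$, use \eqref{eq:delta}, and substitute $t=y^2$. Since $(y^2-p)^2\ge p\,(y-\sqrt p)^2$ for $y\ge0$,
\begin{equation}
\ee^{-R-B}S\le1+\int_0^\sigma\ee^{-cT(t-p)^2}\sqrt{\frac Tt}\,\dd t
\le1+2\sqrt T\int_{-\infty}^\infty\ee^{-cpT(y-\sqrt p)^2}\,\dd y\le K .
\end{equation}
This proves the first assertion. The second, which is needed only to settle the exceptional case, is proved in Appendix~\ref{app:exception}.
\end{IEEEproof}

\subsection{Proof of the Achievability Part of Theorem~\ref{th:main}}
\label{sec:direct}

Given $M\ge1$, choose duty cycles
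\begin{equation}
u_j\coloneqq
\begin{dcases}
p-\frac{M-j}{M\sqrt T}&\text{if $s=0$ and $\sigma\ge1/\ee$},\\
p&\text{otherwise},
\end{dcases}
\qquad j=1,\dots,M .
\end{equation}
For large $T$ these satisfy $p/2\le u_j\le\sigma$ and $\delta(u_j)\le2$. Indeed, in the first case $p=1/\ee$, $g'(p)=0$, $|u_j-p|\le T^{-1/2}$, and $|g''|\le4$ on $[u_j,p]$.

Divide $[0,T]$ into $2^M$ intervals labeled by $b\in\{0,1\}^M$, the interval $b$ having length
\begin{equation}
T\prod_{j=1}^Mu_j^{b_j}(1-u_j)^{1-b_j}.
\end{equation}
The $j$th waveform equals $b_j$ on the interval $b$. Its duty cycle is $u_j$, so it is admissible. Let $N$ be the total number of photons, and let $L_j$ be the number that arrive while the $j$th waveform is on. The decoder outputs the smallest index $j$ that maximizes $L_j$.

Suppose that $m$ is sent. Then $(N,L_m)$ has the law of $(N,L)$ in Section~\ref{sec:notation} with $u=u_m$. Given $N=n$, the labels of the photons, in random order, are i.i.d. The probability of the label $b$ is proportional to $(s+b_m)\prod_ju_j^{b_j}(1-u_j)^{1-b_j}$, which is a product over coordinates. Hence, given $N=n$, the counts $L_1,\dots,L_M$ are \emph{independent}, and $L_j\sim\mathrm{Bin}(n,u_j)$ for $j\ne m$.

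\begin{lemma}
\label{lem:union}
There is a constant $K_0=K_0(s,\sigma)>0$ such that, for every sent message $m$ and every $(n,k)$ of positive probability with $n\ge pT/4$,
\begin{equation}
\PP\{\mathrm{error}\mid N=n,\ L_m=k\}\le K_0\,M\,T^{-\alpha}\,\ee^{-\iota_{u_m}(n,k)} .
\end{equation}
\end{lemma}

\begin{IEEEproof}
First let $s>0$. An error requires $L_j\ge k$ for some $j\ne m$. Put $q\coloneqq p(1+s)/(p+s)\in(0,1)$. Since $1-q=(1-p)s/(p+s)$,
\begin{equation}
\PP\{\mathrm{Bin}(n,p)\ge k\}
=\sum_{i=k}^n\ee^{-\iota_p(n,i)}\,\PP\{\mathrm{Bin}(n,q)=i\}
\le\frac K{\sqrt n}\,\ee^{-\iota_p(n,k)}\sum_{i=k}^\infty\Big(\frac s{1+s}\Big)^{i-k}.
\end{equation}
The last sum equals $1+s$, so the union bound gives the claim with $\alpha=1/2$.

Now let $s=0$. Then $k=n$ and $\ee^{-\iota_{u_m}(n,k)}=u_m^n$. An error requires $L_j=n$ for some $j<m$, which has probability at most $\sum_{j<m}u_j^n$. If $\sigma<1/\ee$, this is at most $Mu_m^n$, which is the claim with $\alpha=0$. If $\sigma\ge1/\ee$, the $u_j$ increase in steps of $1/(M\sqrt T)$, and so
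\begin{equation}
\sum_{j<m}u_j^n\le M\sqrt T\int_0^{u_m}t^n\,\dd t\le\frac{M\sqrt T}{n+1}\,u_m^n\le\frac{4M}{p\sqrt T}\,u_m^n .
\end{equation}
This is the claim with $\alpha=1/2$.
\end{IEEEproof}

Take $M\coloneqq\lfloor T^\alpha\ee^{R-B}/K_0\rfloor$. The mean of $N$ is at least $pT/2$, so Chebyshev's inequality gives $\PP\{N<pT/4\}\le8/(pT)\le T^{-1/2}$. By Lemma~\ref{lem:union} and \eqref{eq:normal-b}, every message $m$ satisfies
\begin{equation}
\PP\{\mathrm{error}\}\le T^{-1/2}+\EE\big[\min\{1,\ee^{R-B-X_{u_m}}\}\big]\le\varepsilon .
\end{equation}
Since $R\to\infty$, it follows that $\log M^*\ge R+\alpha\log T-\mathrm{O}(1)$. This completes the proof of Theorem~\ref{th:main}.\hfill\IEEEQEDclosed

\section{Concluding Remarks}
\label{sec:conclusion}

We have obtained the expansion of $\log M^*$ up to a bounded remainder from the one-parameter family of variables $X_u$. Our code meets the error constraint for each message, so \eqref{eq:main} also holds under the maximal error criterion. We close by separating what is borrowed from what is specific to this proof.

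\subsection{Ideas in the Converse Part}

Representing a Poisson process by the points under a graph is classical; it underlies the thinning method of Lewis and Shedler \cite{ls}. A planar on--off channel also appears in \cite{li}. Here the representation replaces Wyner's approximation theorem, since it makes every waveform exactly an on--off input.

The threshold argument is the usual information-spectrum converse \cite{vh,ppv}. Penalizing compositions by their distance from the optimum is due to Tomamichel and Tan \cite{tt} and is also used in \cite{stk}. Both papers implement it with a net. We condition on $N$ instead, so the reference measure $U^n$ is the same for all codewords, and the dependence on the composition is absorbed in the sum $S$. This is a weighted form of Shtarkov's maximum-likelihood sum \cite{shtarkov,grunwald}. Without the weight $w$, the proof of Lemma~\ref{lem:sum} gives $S\le(1+2\sqrt T)\ee^{R+B}$, and hence the upper bound $\log T+\mathrm{O}(1)$ of \cite{stk}.

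The bounded third-order term in the exceptional case parallels the results of Altu\u{g} and Wagner \cite{aw} on singular DMCs. As in their proof, the gain comes from keeping the actual value of the likelihood ratio below the threshold. For asymmetric channels they assume constant composition, which is not needed here.

\subsection{Ideas in the Achievability Part}

The code is a product-measure variant of Wyner's code \cite[Part~I]{wyner}, which also decodes by the largest count. It has the independence of a random code while meeting the power constraint exactly. The error analysis follows the random-coding union bound \cite[Theorem~16]{ppv}. Gaining a factor $T^{-1/2}$ by a change of measure is Polyanskiy's method \cite[Section~3.4.5]{thesis}, also followed in \cite{stk}; for our code it amounts to one binomial tail estimate. Writing $\EE[\min\{1,\cdot\}]$ as a probability by means of an auxiliary variable, as in Appendix~\ref{app:normal}, is a known device \cite{mg}.

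Without dark current, all codewords of equal duty cycle that are consistent with the output are equally likely. Spreading the duty cycles over a window of width $T^{-1/2}$ breaks these ties and recovers the factor $T^{-1/2}$. The spread costs $\mathrm{O}(1)$ when $g'(p)=0$, but order $\sqrt T$ when $g'(p)>0$. This is the source of the dichotomy at $\sigma=1/\ee$.

\appendices

\section{Proof of Lemma~\ref{lem:normal}}
\label{app:normal}

Let $J\coloneqq[p/2,(1+p)/2]$. If $u\in[0,\sigma]\setminus J$, then $\delta(u)\ge cT$ by \eqref{eq:delta}, so \eqref{eq:normal-b} is vacuous. For any $B>0$, the threshold in \eqref{eq:normal-a} exceeds $\EE[X_u]$ by at least $\delta(u)/2+z\sqrt{Tv(p)}\ge cT$. As $v$ is bounded on $[0,1]$, Chebyshev's inequality shows that the probability in \eqref{eq:normal-a} is at least $1-K/T$, which suffices.

Now let $u\in[0,\sigma]\cap J$, and put $R_u\coloneqq Tg(u)+z\sqrt{Tv(u)}$. The function $v$ is smooth and positive on $J$, so $\sqrt v$ is Lipschitz there. By \eqref{eq:delta} and the AM--GM inequality,
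\begin{equation}
|R_u-R+\delta(u)|=|z|\sqrt T\,\big|\sqrt{v(u)}-\sqrt{v(p)}\big|\le K\sqrt T\,|u-p|\le\frac{\delta(u)}2+K_1
\label{eq:quantile}
\end{equation}
for a constant $K_1$.

The variable $X_u$ is distributed as a sum of $\lceil T\rceil$ i.i.d.\ variables of the same form, with $T$ replaced by $T/\lceil T\rceil\in[1/2,1]$. Uniformly on $J$, these have variance at least $c$ and third absolute central moment at most $K$. The Berry--Esseen theorem therefore gives
\begin{equation}
\bigg|\PP\{X_u\le R_u+x\}-\Phi\bigg(z+\frac x{\sqrt{Tv(u)}}\bigg)\bigg|\le\frac K{\sqrt T}
\qquad\text{for all }x\in\mathbb{R}.
\label{eq:be}
\end{equation}
Let $Z$ be exponential with mean $1$ and independent of $X_u$, so that $\EE[\min\{1,\ee^{a-X_u}\}]=\PP\{X_u\le a+Z\}$ for all real $a$. The function $\Phi$ is $1$-Lipschitz, and $\Phi'$ is bounded away from zero on compact sets. Hence, for $0\le b\le\sqrt T$, \eqref{eq:be} yields
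\begin{align}
\PP\{X_u\le R_u+b\}&\ge\varepsilon+\frac{cb-K}{\sqrt T},\\
\EE\big[\min\{1,\ee^{R_u-b-X_u}\}\big]
&\le\EE\bigg[\Phi\bigg(z+\frac{Z-b}{\sqrt{Tv(u)}}\bigg)\bigg]+\frac K{\sqrt T}
\le\varepsilon-\frac{cb-K}{\sqrt T},
\end{align}
with $c$ and $K$ independent of $b$. Fix $b$ so that $cb-K\ge1$ in both bounds, and put $B\coloneqq b+K_1+3$. By \eqref{eq:quantile}, $R_u+b\le R+B-\delta(u)/2$, which gives \eqref{eq:normal-a}. If $\delta(u)\le2$, then \eqref{eq:quantile} also gives $R_u-b\ge R-B$, and \eqref{eq:normal-b} follows.\hfill\IEEEQEDclosed

\section{Proof of the Second Assertion of Lemma~\ref{lem:sum}}
\label{app:exception}

Let $s=0$ and $\sigma<1/\ee$. Then $p=\sigma$ and $g'(p)>0$, so \eqref{eq:delta} gives $\delta(u)\ge cT(\sigma-u)$. Put
\begin{equation}
y_n\coloneqq R+B-n\log(1/\sigma).
\end{equation}
Suppose that $\ell_u(n)>0$. Since $s=0$, the number $\ee^{\iota_u(n,k)}$ is nonzero only for $k=n$, and so $\ell_u(n)=u^{-n}\le\ee^{\gamma(u)}$. As $u\le\sigma$, this forces $y_n\ge0$, and hence $n\le KT$.

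If $u<\sigma/2$, then $f_u(n)\,\ell_u(n)\le\ee^{\gamma(u)}\le\ee^{R+B-cT}$.

If $u\ge\sigma/2$, write $\ell_u(n)=\ee^{R+B-h}$, where $h\ge\delta(u)/2$. Then
\begin{equation}
y_n=h+n\log\frac\sigma u\le h+KT(\sigma-u)\le h+K\delta(u)\le Kh .
\end{equation}
In this range, $f_u(n)\le K/\sqrt T$ by the bound on Poisson atoms. Thus $f_u(n)\,\ell_u(n)\le KT^{-1/2}\ee^{R+B-cy_n}$.

Combining the two ranges,
\begin{equation}
S\le\ee^{R+B}\sum_{n\ge0:\,y_n\ge0}\Big(\ee^{-cT}+\frac K{\sqrt T}\,\ee^{-cy_n}\Big)\le\frac{K\ee^R}{\sqrt T},
\end{equation}
because the sum has at most $KT$ terms and the $y_n$ form an arithmetic progression with step $\log(1/\sigma)>1$.\hfill\IEEEQEDclosed

\end{document}
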